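\documentclass[12pt,a4paper]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title[A Short Proof of Shadowing for Morse-Smale Semigroups]{A Short Proof of Shadowing for Infinite Dimensional Morse-Smale Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

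\begin{document}

\begin{abstract}
In this paper we give a short proof of the Shadowing theorem of Arrieta, Carvalho and Takaessu for Morse-Smale semigroups whose non-wandering points are equilibria. We replace the construction of compatible subbundles by the truncation of a Green function along one orbit at a time. The proof works in Banach spaces and gives Lipschitz Shadowing both on the global attractor and near it, where only H\"older Shadowing was known. On a large bounded neighborhood we assume that the time one map is uniformly continuous. The original proof uses a Lipschitz condition there, and we show by an example that some such condition is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The long time behavior of a dissipative evolution equation is described by the global attractor $\A$ of its semigroup $\{\T(t):t\ge0\}$. When the equation is perturbed or discretized, its solutions become pseudo-orbits of the map $\T(1)$. The Shadowing property says that these stay close to true orbits for all time, and its quantitative forms give rates of convergence for attractors \cite{Pilyugin,AS}.

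On a compact manifold, structurally stable diffeomorphisms have the Lipschitz Shadowing property \cite[Chapter 2]{Pilyugin}, and the converse also holds \cite{PT}. The classical proof of the first fact rests on the compatible subbundles that come from the stability theory of Robbin and Robinson \cite{Robbin,Robinson}. The result passes to Morse-Smale semigroups that have an inertial manifold \cite{Pilyugin,Santamaria}, but for equations such as the damped wave equation this reduction is not available.

Arrieta, Carvalho and Takaessu \cite[Theorem 1.1]{ACT} removed the inertial manifold. They consider a Morse-Smale semigroup in a Hilbert space and assume that, for $x\in\A$, the derivative $D_x\T(t)$ has a uniform exponential bound (H1) and is strongly continuous in $t$ (H2). They obtain Lipschitz Shadowing on $\A$ and H\"older Shadowing on positively invariant bounded neighborhoods of $\A$. Most of their work goes into building compatible subbundles, by induction over the equilibria, for derivatives that are not surjective.

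More recently, Tikhomirov \cite{Tik1} proved Lipschitz Shadowing for diffeomorphisms of Banach spaces that carry a uniform, possibly discontinuous, stable and unstable splitting (see also \cite{Tik2}). Dragi\v cevi\'c and Onitsuka \cite{DO} derived it from a uniformly bounded family of right inverses of the linearized equation along pseudo-orbits. In these results the uniform linear estimates are hypotheses, while for a Morse-Smale semigroup they are the main thing to be proved.

It is natural to ask whether the subbundles are needed at all. We show that they are not, and we obtain the following statement.

\begin{theorem}\label{main}
Let $\T=\{\T(t):t\ge0\}\subset\mathcal{C}^1(X)$ be a Morse-Smale semigroup in a Banach space $X$ with global attractor $\A$, as in Definition \ref{defms}, and let $\U$ be a positively invariant bounded neighborhood of $\A$. Then,
\begin{enumerate}
\item $\T(1)|_{\A}$ has the Lipschitz Shadowing property. More precisely, there is $r\in(0,1]$ such that every $d$-pseudo orbit of $\T(1)$ with $d\le r^2$ that stays within distance $r$ of $\A$ is $(d/r)$-shadowed by an orbit contained in $\A$.
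\item If $\T(1)$ is uniformly continuous on $\U$, then $\T(1)|_{\U}$ has the Lipschitz Shadowing property, and hence the $\alpha$-H\"older Shadowing property for every $\alpha\in(0,1)$.
\item With no continuity assumption on $\U$, if $\T(1)|_{\U}$ has the $\alpha$-H\"older Shadowing property for some $\alpha$, then it has the Lipschitz Shadowing property.
\end{enumerate}
\end{theorem}

The Hilbert structure and conditions (H1) and (H2) are not used. The hypothesis in item (2) calls for a comment, because it is not listed in \cite[Theorem 1.1]{ACT}. The proof given there goes through \cite[Lemma 4.1]{ACT}, which makes the stronger assumption that $\T(1)|_{\U}$ is Lipschitz. If no assumption of this kind is made, the assertion about $\U$ is false, as Example \ref{example} shows. By item (3), whenever that assertion is true, it is true with exponent $1$.

Let us describe the proof, which has three steps. First, along a single orbit in $\A$, transversality gives an exponentially decaying Green function of the linearized equation. We need no control of its constants or of its dependence on the orbit. Second, we cut this Green function off so far out that the error lies below a summable sequence $\{\varepsilon_n\}$ fixed in advance. What remains involves only finitely many points of the orbit, so it also serves for nearby pseudo-orbits, and the compactness of $\A$ makes the bounds uniform. Third, given a pseudo-orbit, we choose one truncated Green function for each time and add them up. The choices need not be compatible with each other: the errors sum to at most $\sum\varepsilon_n\le1/2$, and the Banach Fixed Point Theorem applies.

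Several of the ingredients are classical. The link between transversality and bounded solutions of the linearized equation goes back to Pliss \cite{Pliss} and Palmer \cite{Palmer}. Shadowing by a fixed point argument in a space of sequences appears in \cite{CLP,Henry,Pilyugin}, and solving an equation through an approximate right inverse is the idea behind the theorem of Graves \cite{Graves}. Patching local inverses, and passing from pointwise to uniform invertibility by compactness, are familiar from the theory of limit operators \cite{RRS,LS}. We use no result from these works. What is new, to our knowledge, is the use of the truncation in Lemma \ref{truncation} in place of the subbundles. Apart from elementary analysis, we quote only the invariant manifold theorem that is already needed to define a Morse-Smale semigroup.

The paper is organized as follows. Section \ref{secbasic} contains the definitions and some standard facts. We prove item (1) of Theorem \ref{main} in Section \ref{secattractor}, and items (2) and (3) in Section \ref{secneighborhood}. Section \ref{secapp} gives an application to perturbed attractors, and the Appendix contains the example.

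\section{Basic concepts and known facts}\label{secbasic}

In this section we fix the terminology, which follows \cite{ACT}. Throughout, $X$ is a Banach space, $\LL(X)$ is the space of its bounded linear operators, $R(G)$ is the range of an operator $G$, and $D_xf$ is the Fr\'echet derivative of $f$ at $x$.

\begin{definition}
Let $M\subset X$ and $f:M\to M$. A sequence $\{x_n\}_{n\in\Z}\subset M$ is a \textbf{$d$-pseudo orbit} if $\|f(x_n)-x_{n+1}\|\le d$ for all $n$, and an \textbf{orbit} if this holds with $d=0$. It is \textbf{$\epsilon$-shadowed} by $\{y_n\}_{n\in\Z}$ if $\|x_n-y_n\|\le\epsilon$ for all $n$. For $\alpha\in(0,1]$, the map $f$ has the \textbf{$\alpha$-H\"older Shadowing} property if there are $L,d_0>0$ such that each $d$-pseudo orbit with $d\le d_0$ is $Ld^\alpha$-shadowed by an orbit. The case $\alpha=1$ is called \textbf{Lipschitz Shadowing}.
\end{definition}

A \textbf{semigroup} is a family of maps $\T(t):X\to X$, $t\ge0$, with $\T(0)=I$, $\T(t+s)=\T(t)\T(s)$ and $(t,x)\mapsto\T(t)x$ continuous. Its \textbf{global attractor} is a compact set $\A$ such that $\T(t)\A=\A$ for all $t\ge0$ and $\sup_{x\in B}\dist(\T(t)x,\A)\to0$ as $t\to+\infty$ for every bounded set $B$. A point is \textbf{non-wandering} if each of its neighborhoods $V$ meets $\T(t)V$ for arbitrarily large $t$. From now on we write
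\[
f=\T(1)\qquad\text{and}\qquad\A_r=\{x\in X:\dist(x,\A)\le r\}.
\]
Every bounded orbit of $f$ lies in $\A$, since its points form a bounded set $B$ with $f(B)=B$.

An equilibrium $x^*$ of a semigroup $\T\subset\mathcal{C}^1(X)$ is \textbf{hyperbolic} if $X=E^s\oplus E^u$, where the subspaces are closed and invariant under $D_{x^*}\T(t)$, $\dim E^u<\infty$, and there are $C>0$ and $\lambda\in(0,1)$ such that, for $t\ge0$,
\[
\|(D_{x^*}\T(t))v\|\le C\lambda^t\|v\|\ \text{ on }E^s,\qquad
\|v\|\le C\lambda^t\|(D_{x^*}\T(t))v\|\ \text{ on }E^u.
\]

\begin{definition}\label{defms}
A semigroup $\T\subset\mathcal{C}^1(X)$ with global attractor $\A$ is \textbf{Morse-Smale} if:
\begin{enumerate}
\item $\T(t)|_{\A}$ is injective for $t\ge0$;
\item $D_z\T(t)$ is an isomorphism onto its range for $z\in\A$ and $t\ge0$;
\item the non-wandering set consists of finitely many hyperbolic equilibria $x_1^*,\dots,x_p^*$;
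\item their local unstable manifolds are finite dimensional;
\item $T_zW^u(x_i^*)+T_zW^s_{loc}(x_j^*)=X$ whenever $z\in W^u(x_i^*)\cap W^s_{loc}(x_j^*)$.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite{ACT}, condition (5) is written for $i\ne j$, and the absence of homoclinic orbits is quoted from \cite{BCL} as a known property of the class and used throughout. In that case the only point to check for $i=j$ is $z=x_i^*$, where (5) follows from hyperbolicity. So the semigroups treated in \cite{ACT} satisfy Definition \ref{defms}. No case of their theorem is lost in this way, because Shadowing on $\A$ itself excludes homoclinic orbits. Indeed, running repeatedly around a homoclinic loop through a point $z\ne x_i^*$ gives $d$-pseudo orbits in $\A$ with $d$ arbitrarily small. Orbits shadowing them would make $z$ non-wandering, contrary to (3).
\end{remark}

The manifolds in Definition \ref{defms} are given by the following standard theorem; see \cite[Chapter 4]{BCL} and \cite{HMO}.

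\begin{proposition}\label{manifolds}
Let $x^*$ be a hyperbolic equilibrium of a semigroup $\T\subset\mathcal{C}^1(X)$ that has a global attractor and satisfies items (1) and (2) of Definition \ref{defms}.
\begin{enumerate}
\item In coordinates centered at $x^*$, the manifolds $W^s_{loc}(x^*)$ and $W^u_{loc}(x^*)$ are graphs of $\mathcal{C}^1$ maps, from a neighborhood of $0$ in $E^s$ to $E^u$ and from a neighborhood of $0$ in $E^u$ to $E^s$. These maps and their derivatives vanish at $0$.
\item The map $f$ sends the points of $W^s_{loc}(x^*)$ near $x^*$ into $W^s_{loc}(x^*)$. An orbit $\{\xi_n\}$ that tends to $x^*$ as $n\to+\infty$ lies in $W^s_{loc}(x^*)$ for large $n$. One that tends to $x^*$ as $n\to-\infty$ lies in $W^u_{loc}(x^*)$ for large $-n$.
\item $W^u(x^*)=\bigcup_{n\ge0}f^n(W^u_{loc}(x^*))$ is an immersed $\mathcal{C}^1$ manifold of dimension $\dim E^u$, and $f$ restricts to a diffeomorphism of it.
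\end{enumerate}
\end{proposition}

We finish the section with two well known facts, whose proofs we include.

\begin{lemma}\label{limits}
If $\T$ is Morse-Smale, every orbit $\{\xi_n\}_{n\in\Z}\subset\A$ of $f$ tends to an equilibrium as $n\to-\infty$ and to an equilibrium as $n\to+\infty$.
\end{lemma}

\begin{proof}
The formula $\phi(t)=\T(t-n)\xi_n$, for $n\le t$, defines a continuous solution $\phi:\mathbb{R}\to\A$. Since $\A$ is compact, its $\alpha$-limit and $\omega$-limit sets are nonempty and connected. They consist of non-wandering points, of which there are finitely many. Hence each of them is a single equilibrium.
\end{proof}

\begin{lemma}\label{rates}
Let $x^*$ be as in Proposition \ref{manifolds} and let $\ell\in\mathbb{N}$ satisfy $C\lambda^\ell\le1/4$. For $z$ close to $x^*$ in $W^s_{loc}(x^*)$ and in $W^u_{loc}(x^*)$, respectively, we have
\[
\|(D_zf^\ell)v\|\le\tfrac12\|v\|\ \text{ on }T_zW^s_{loc}(x^*),\qquad
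\|(D_zf^\ell)v\|\ge2\|v\|\ \text{ on }T_zW^u_{loc}(x^*).
\]
\end{lemma}

\begin{proof}
At $z=x^*$ the inequalities hold with the constants $1/4$ and $4$. As $z\to x^*$, we have $D_zf^\ell\to D_{x^*}f^\ell$ in $\LL(X)$, and the tangent spaces are graphs over $E^s$ and $E^u$ of linear maps whose norms tend to $0$. So the inequalities hold near $x^*$ with the constants $1/2$ and $2$.
\end{proof}

\section{Lipschitz Shadowing in the Global Attractor}\label{secattractor}

In this section we prove item (1) of Theorem \ref{main}, with one subsection for each of the three steps. The semigroup $\T$ is Morse-Smale, and we put $\delta_0=1$ and $\delta_n=0$ for $n\ne0$.

\subsection{The Green function of one orbit}

This is the only step that uses transversality.

\begin{lemma}\label{green}
For each orbit $\{\xi_n\}_{n\in\Z}\subset\A$ of $f$ there are operators $G_n\in\LL(X)$ such that
\begin{equation}\label{eqgreen}
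G_n-(D_{\xi_{n-1}}f)G_{n-1}=\delta_nI,\quad\forall n\in\Z,
\end{equation}
and $\|G_n\|\to0$ exponentially as $|n|\to\infty$. The constants may depend on the orbit.
\end{lemma}

\begin{proof}
Let $x_-^*$ and $x_+^*$ be the limits of $\xi_n$ at $-\infty$ and $+\infty$, given by Lemma \ref{limits}. Fix $\ell$ as in Lemma \ref{rates} for both equilibria. Take $m\ge1$ so large that Proposition \ref{manifolds}(2) and Lemma \ref{rates} apply to $\xi_n\in W^s_{loc}(x_+^*)$ for $n\ge m$ and to $\xi_n\in W^u_{loc}(x_-^*)$ for $n\le-m$. Define
\[
U_n=T_{\xi_n}W^u(x_-^*)\quad(n\in\Z),\qquad S_n=T_{\xi_n}W^s_{loc}(x_+^*)\quad(n\ge m).
\]
Then $D_{\xi_n}f$ maps $U_n$ isomorphically onto $U_{n+1}$, and it maps $S_n$ into $S_{n+1}$.

By transversality, $S_m+U_m=X$. Since $S_m$ is closed and $U_m$ is finite dimensional, there is a bounded projection $\Pi$ with kernel $S_m$ and range contained in $U_m$. Let $\{H_n\}_{n\in\Z}\subset\LL(X)$ be the unique sequence with
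\[
H_m=\Pi\,D_{\xi_0}f^m,\qquad R(H_n)\subset U_n,\qquad H_{n+1}=(D_{\xi_n}f)H_n,
\]
and set
\[
G_n=D_{\xi_0}f^n-H_n\quad(n\ge0),\qquad G_n=-H_n\quad(n<0).
\]
Then \eqref{eqgreen} holds by the chain rule. The range of $G_m=(I-\Pi)D_{\xi_0}f^m$ lies in $S_m$, and so $R(G_n)\subset S_n$ for $n\ge m$. Lemma \ref{rates} now gives
\[
\|G_{n+\ell}\|\le\tfrac12\|G_n\|\quad(n\ge m),\qquad\|H_n\|\le\tfrac12\|H_{n+\ell}\|\quad(n\le-m),
\]
which is the exponential decay.
\end{proof}

\subsection{Truncation and compactness}

We now pass from orbits to pseudo-orbits. Fix the weights
\[
\varepsilon_n=\frac{1}{8(1+n^2)},\qquad\text{so that}\qquad\sum_{n\in\Z}\varepsilon_n\le\frac12.
\]

\begin{lemma}\label{truncation}
There is $r\in(0,1]$ with the following property. For each $r$-pseudo orbit $\{x_n\}_{n\in\Z}\subset\A_r$ of $f$ there are operators $G_n\in\LL(X)$ such that, for all $n\in\Z$,
\begin{align}
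\|G_n\|&\le\varepsilon_n/r,\label{size}\\
\|G_n-(D_zf)G_{n-1}-\delta_nI\|&\le\varepsilon_n\qquad\text{whenever }\|z-x_{n-1}\|\le r.\label{error}
\end{align}
\end{lemma}

\begin{proof}
Suppose not. Then for each $j\in\mathbb{N}$ the property with $r=1/j$ fails for some $(1/j)$-pseudo orbit $\{x_n^j\}_{n\in\Z}\subset\A_{1/j}$. Since $\A$ is compact, a diagonal argument gives a subsequence along which $x_n^j\to\xi_n\in\A$ for every $n$. By continuity, $\{\xi_n\}$ is an orbit of $f$.

Let $\{\tilde G_n\}$ be given by Lemma \ref{green} for this orbit. It decays exponentially, so there is $N\ge1$ with
\[
\|\tilde G_{-N}\|<\varepsilon_{-N}\qquad\text{and}\qquad\|\tilde G_{N+1}\|<\varepsilon_{N+1}.
\]
Put $G_n=\tilde G_n$ for $|n|\le N$ and $G_n=0$ otherwise. At $z=\xi_{n-1}$, the operator in \eqref{error} equals $\tilde G_{-N}$ if $n=-N$, equals $-\tilde G_{N+1}$ if $n=N+1$, and vanishes for all other $n$. Thus its norm is strictly less than $\varepsilon_n$ for every $n$.

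This operator depends on $z$ only for the finitely many $n$ with $|n-1|\le N$, and then it depends continuously. Since $x^j_{n-1}\to\xi_{n-1}$, inequality \eqref{error} holds for $\{x_n^j\}$ and $r=1/j$, for all $n$, once $j$ is large. So does \eqref{size}, because only finitely many $G_n$ are nonzero. This contradicts the choice of $\{x_n^j\}$.
\end{proof}

\subsection{The fixed point}

We can now prove item (1) of Theorem \ref{main}.

\begin{theorem}[Lipschitz Shadowing]\label{shadowing}
Let $r$ be given by Lemma \ref{truncation} and let $0\le d\le r^2$. Every $d$-pseudo orbit $\{x_n\}_{n\in\Z}\subset\A_r$ of $f$ is $(d/r)$-shadowed by an orbit contained in $\A$.
\end{theorem}

\begin{proof}
For each $k\in\Z$, apply Lemma \ref{truncation} to the shifted sequence $\{x_{k+n}\}_{n\in\Z}$ and call the resulting operators $G_n^k$. On the space $\ell^\infty(\Z,X)$ of bounded sequences define
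\[
(\Gamma w)_n=\sum_{k\in\Z}G^k_{n-k}w_k.
\]
By \eqref{size}, the series converges absolutely and $\|\Gamma w\|_\infty\le\|w\|_\infty/(2r)$. For $w$ in the closed ball $B=\{w:\|w\|_\infty\le2d\}$ put
\[
y_n(w)=x_n+(\Gamma w)_n,\qquad\Phi_n(w)=w_n-y_n(w)+f(y_{n-1}(w)).
\]
Note that
\begin{equation}\label{close}
\|y_n(w)-x_n\|\le d/r\le r,\quad\forall w\in B,\ \forall n\in\Z.
\end{equation}
The derivative of $\Phi_n$ at $w\in B$ is
\[
(D_w\Phi_n)h=-\sum_{k\in\Z}\Big[G^k_{n-k}-(D_{y_{n-1}(w)}f)\,G^k_{n-k-1}-\delta_{n-k}I\Big]h_k.
\]
By \eqref{close} and \eqref{error}, the operator in brackets has norm at most $\varepsilon_{n-k}$. Hence $\|D_w\Phi_n\|\le1/2$ on $B$. Also $\|\Phi_n(0)\|=\|f(x_{n-1})-x_n\|\le d$. By the mean value inequality, $\Phi=\{\Phi_n\}_{n\in\Z}$ maps $B$ into $B$ and is a contraction.

At its fixed point $w$ we have $y_n(w)=f(y_{n-1}(w))$ for all $n$. This orbit $(d/r)$-shadows $\{x_n\}$ by \eqref{close}. It is bounded, and therefore it lies in $\A$.
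\end{proof}

\section{The Neighborhood of the Global Attractor}\label{secneighborhood}

In this section we prove items (2) and (3) of Theorem \ref{main}. Let $\U$ be a positively invariant bounded neighborhood of $\A$. Theorem \ref{shadowing} already covers the pseudo-orbits in $\A_r$, so we need no rate for their approach to $\A$. It is enough to know that
\begin{equation}\label{approach}
\text{there is }d_1>0\text{ such that every }d_1\text{-pseudo orbit in }\U\text{ lies in }\A_r.
\end{equation}

\begin{lemma}\label{lemmaapproach}
Property \eqref{approach} holds if $f$ is uniformly continuous on $\U$. It also holds if $f|_{\U}$ has the $\alpha$-H\"older Shadowing property for some $\alpha$.
\end{lemma}

\begin{proof}
In the first case, choose $m\ge1$ with $f^m(\U)\subset\A_{r/2}$. For a $d$-pseudo orbit $\{x_n\}\subset\U$ we have
\[
\|x_n-f^m(x_{n-m})\|\le\sum_{j=0}^{m-1}\big\|f^j(x_{n-j})-f^j\big(f(x_{n-j-1})\big)\big\|.
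\]
The points $x_{n-j}$ and $f(x_{n-j-1})$ lie in $\U$, at distance at most $d$, and each $f^j$ is uniformly continuous on $\U$. So the sum is at most $r/2$ when $d$ is small, independently of $n$ and of the pseudo-orbit. Then $x_n\in\A_r$.

In the second case, a $d$-pseudo orbit in $\U$ with $d$ small is $Ld^\alpha$-shadowed by a bounded orbit, which lies in $\A$. It suffices to take $d$ so small that $Ld^\alpha\le r$.
\end{proof}

\begin{proof}[Proof of items (2) and (3) of Theorem \ref{main}]
In both cases \eqref{approach} holds. By Theorem \ref{shadowing}, every $d$-pseudo orbit in $\U$ with $d\le\min\{d_1,r^2\}$ is $(d/r)$-shadowed by an orbit in $\A\subset\U$. Finally, $d\le d^\alpha$ for $d\le1$ and $\alpha\in(0,1)$.
\end{proof}

\section{Applications}\label{secapp}

In \cite[Section 5]{ACT}, H\"older Shadowing is used to compare the orbits of a perturbed semigroup with those of $\T$. Theorem \ref{shadowing} makes this comparison linear in the size of the perturbation.

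\begin{corollary}
Let $\T$ be a Morse-Smale semigroup and let $r$ be as in Theorem \ref{main}. Let $\T_\epsilon$ be a semigroup in $X$ with global attractor $\A^\epsilon\subset\A_r$, and suppose that
\[
d:=\sup_{x\in\A^\epsilon}\|\T_\epsilon(1)x-\T(1)x\|\le r^2.
\]
Then every orbit of $\T_\epsilon(1)$ in $\A^\epsilon$ is $(d/r)$-shadowed by an orbit of $\T(1)$ in $\A$. In particular, $\sup_{x\in\A^\epsilon}\dist(x,\A)\le d/r$.
\end{corollary}

\begin{proof}
Such an orbit is a $d$-pseudo orbit of $f$ in $\A_r$. By invariance, one passes through each point of $\A^\epsilon$.
\end{proof}

\section{Appendix}

In infinite dimension a $\mathcal{C}^1$ map need not be uniformly continuous on bounded sets. The following example, which is not used in the proofs, shows that the hypothesis in item (2) of Theorem \ref{main} cannot simply be dropped, even in a Hilbert space and under (H1) and (H2).

\begin{example}\label{example}
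Let $X=\ell^2$, with orthonormal basis $\{e_k\}_{k\ge1}$. Put $\eta_k=2^{-k-3}$ and let $B_k$ be the closed ball with center $e_k$ and radius $2\eta_k\le1/8$. Take a smooth function $\chi:X\to[0,1]$ with $\chi(x)=1$ for $\|x\|\le1$ and $\chi(x)=0$ for $\|x\|\ge2$, and consider
\[
\dot x=-a(x)x,\qquad a(x)=1-\sum_{k\ge1}(1-\eta_k)\,\chi\Big(\frac{x-e_k}{\eta_k}\Big).
\]
The balls $B_k$ are at distance more than $1$ from each other, so $a$ is smooth. We have $a=1$ outside the balls and $\eta_k\le a\le1$ on $B_k$. Each solution moves along a segment toward $0$, and so the equation generates a semigroup $\T$ of smooth maps.

At a point of $B_k$ the $k$-th coordinate is strictly the largest. Hence a ray from the origin meets at most one ball $B_k$. A solution crosses it along a segment of length at most $4\eta_k$, with speed at least $7\eta_k/8$, and thus in time less than $5$. Therefore
\[
\|\T(t)x\|\le e^{5-t}\|x\|,\quad\forall t\ge0,\ \forall x\in X.
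\]
It follows that $\A=\{0\}$ and that $0$ is the only non-wandering point. Since $D_0\T(t)=e^{-t}I$, the semigroup is Morse-Smale and satisfies (H1) and (H2).

The ball $\U=\{x:\|x\|<2\}$ is a positively invariant bounded neighborhood of $\A$. As $a(x)=\eta_k$ for $\|x-e_k\|\le\eta_k$, we have $\T(1)e_k=e^{-\eta_k}e_k$. So the constant sequence $x_n=e_k$ is an $\eta_k$-pseudo orbit in $\U$, and $\eta_k\to0$. But every orbit tends to $0$ as $n\to+\infty$, so no orbit $\epsilon$-shadows this sequence with $\epsilon<1$. Thus $\T(1)|_{\U}$ does not have the $\alpha$-H\"older Shadowing property for any $\alpha$.
\end{example}

\end{document}
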